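\documentclass[aps,pra,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,bm,hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Tower of two-cluster resonances in a quasi-one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the elastic scattering of two unequal clusters in a quasi-one-dimensional Bose gas beyond first order in the confinement-induced three-body attraction.
The off-shell matrix element of this attraction is obtained exactly for all cluster sizes.
For large clusters it reduces to an explicit local potential well, which describes the elastic problem to all orders in a scaled coupling \(g\).
The single resonance known at first order is the lowest member of a tower of even and odd resonances, whose number grows as \(\sqrt g\), and the scattering length changes sign repeatedly as \(g\) increases.
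For a small size ratio, all resonance energies and both scattering lengths are found in closed form.
\end{abstract}

\maketitle

\section{Introduction}
The Lieb-Liniger model of bosons on a line with a contact interaction is solved by the Bethe ansatz~\cite{LL,KBI}.
When the interaction is attractive, any number of particles can form a cluster, described by a string of complex rapidities~\cite{McGuire,CC}.
Two such clusters pass through each other without reflection~\cite{Yang}.

In an atomic waveguide, virtual excitations of the transverse modes add a three-body attraction, which breaks integrability~\cite{Muryshev,Mazets,Tan}.
Its effects on trimers and on particle-cluster scattering were studied in Refs.~\cite{Nishida,Guijarro}.
Recently, Tanaka and Nishida treated two unequal clusters to first order in the three-body coupling \(u\)~\cite{TN}.
They computed the even-channel scattering length numerically for clusters of up to 50 particles, found it positive, and inferred one shallow resonance.
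Their method extracts a forward amplitude from a finite-volume energy shift, and so it does not provide the off-shell information needed at higher orders.
This matters for large clusters.
As we will see, the expansion parameter for \(N\) particles of mass \(m\) is \(m|u|N^4\), which can be large even deep in the one-dimensional regime.

Large clusters behave as bright solitons~\cite{Wadati,Lai}.
In the classical theory, Besley, Miller, and Akhmediev showed that a weak quintic nonlinearity makes the constituents of a two-soliton solution obey Newton's equation.
They derived an integral formula for the force and calculated the binding energy and the oscillation frequency~\cite{Besley} (see also Ref.~\cite{Yanay}).
The quantum motion of the constituents has been studied in the integrable limit, where they drift apart~\cite{Yurovsky}.
To our knowledge, the quantum spectrum between the single resonance of Ref.~\cite{TN} and the classical bound solitons has not been determined.

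In this paper, we determine this spectrum starting from the Bethe wave functions.
As in Ref.~\cite{TN}, we adopt the elastic approximation, in which the cluster sizes are kept fixed.
We first obtain the exact off-shell interaction for arbitrary unequal sizes, Eq.~\eqref{eq:V}.
Its threshold value gives the numbers of Ref.~\cite{TN} in closed form and proves their positivity for all sizes.
We then show that, for large clusters at fixed \(muN^4\), the interaction becomes the local potential in Eq.~\eqref{eq:U}.
This is our main result.
It leads to a tower of resonances and to scattering lengths of either sign, and it contains the first-order result as its weak-coupling limit.
Units with \(\hbar=1\) are used.

\section{Preliminaries}
We consider the Hamiltonian
\begin{align}
 H=\int dx\left[\frac{\partial_x\phi^\dagger\,\partial_x\phi}{2m}
 +c\,\phi^{\dagger2}\phi^2+u\,\phi^{\dagger3}\phi^3\right]
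 \label{eq:H}
\end{align}
with \(c=-1/(ma)<0\) and \(u<0\), where \(a\) is the two-body scattering length.
For a harmonic waveguide of frequency \(\omega_\perp\), the three-body coupling is~\cite{Tan,Nishida}
\begin{align}
 mu=-\frac{2\ln(4/3)}{m\omega_\perp a^2}.
 \label{eq:waveguide}
\end{align}
Intermediate formulas are written with \(a=2\), for which \(2mc=-1\), and \(a\) is restored in the results.

At \(u=0\), the eigenstate \(|\bm\lambda\rangle\) with rapidities \(\lambda_1,\dots,\lambda_N\) has the wave function
\begin{align}
 \Psi_{\bm\lambda}=\frac1{\sqrt{N!}}\sum_{\sigma\in S_N}
 \prod_{j<l}f(\lambda_{\sigma_j}-\lambda_{\sigma_l})\,
 e^{i\sum_n\lambda_{\sigma_n}x_n}
 \label{eq:Bethe}
\end{align}
for \(x_1<\dots<x_N\), where \(f(x)=1-i/x\).
On a ring of length \(L\), its squared norm is~\cite{KBI}
\begin{align}
 \prod_{j\ne l}f(\lambda_j-\lambda_l)\,
 \det\Big[\delta_{jl}\Big(L+\sum_n\varphi_{jn}\Big)-\varphi_{jl}\Big].
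 \label{eq:Gaudin}
\end{align}
Here, \(\varphi_{jl}=\varphi(\lambda_j-\lambda_l)\) and \(\varphi(x)=-2/(x^2+1)\).
A cluster of \(\alpha_j\) particles with momentum \(\alpha_jk_j\) corresponds to the string
\begin{align}
 \lambda_{j,\nu}=k_j+\frac i2(\alpha_j+1-2\nu),\qquad \nu=1,\dots,\alpha_j,
 \label{eq:string}
\end{align}
up to deviations exponentially small in \(L\)~\cite{CC}.
Its internal energy is \(-\alpha_j(\alpha_j^2-1)/(6ma^2)\).

The three-body attraction couples two different eigenstates through the form factor
\begin{align}
 F=\langle\bm\lambda'|\phi^{\dagger3}(0)\phi^3(0)|\bm\lambda\rangle .
\end{align}
We will express it in terms of the rational function
\begin{align}
 r(z)=\prod_{j=1}^N\frac{z-\lambda'_j}{z-\lambda_j}
 =1+\sum_{j=1}^N\frac{R_j}{z-\lambda_j}
 \label{eq:r}
\end{align}
and the moments \(M_n=\sum_jR_j\lambda_j^n\) of its residues.
Expanding Eq.~\eqref{eq:r} at large \(z\) gives
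\begin{align}
 1+\sum_{n\ge0}\frac{M_n}{z^{n+1}}
 =\exp\Big[-\sum_{n\ge1}\sum_j\frac{\lambda_j'^{\,n}-\lambda_j^n}{nz^n}\Big],
 \label{eq:moments}
\end{align}
so that the moments are fixed by the changes in the conserved charges.

\section{Two-cluster scattering}
In this section, we consider two clusters of sizes \(\alpha_1>\alpha_2\) in their center-of-mass frame.
We first fix the basis of integrable scattering states and compute the three-body attraction in this basis.
We then take the limit of large clusters and analyze the resulting spectrum.

\subsection{Attractive Lieb-Liniger Bose gas}
For relative momentum \(q\), the string centers are \(k_1=q/\alpha_1\) and \(k_2=-q/\alpha_2\).
We write \(\alpha_r=\alpha_1\alpha_2/(\alpha_1+\alpha_2)\), so that the reduced mass is \(\mu_r=m\alpha_r\) and \(v\equiv k_1-k_2=q/\alpha_r\).
At large \(L\), Eq.~\eqref{eq:Gaudin} becomes \(\mathcal N(q)\,\alpha_1\alpha_2L^2\) with~\cite{CC}
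\begin{align}
 \mathcal N(q)\propto\frac{4v^2+(\alpha_1+\alpha_2)^2}{4v^2+(\alpha_1-\alpha_2)^2},
 \label{eq:norm}
\end{align}
where the omitted factor does not depend on \(q\).
We denote by \(|q\rangle\) the state in Eq.~\eqref{eq:Bethe}, rescaled by a positive factor so that \(\langle q'|q\rangle=2\pi\delta(q'-q)\).

The wave function turns into its complex conjugate when all coordinates change sign.
At a large cluster separation \(x_{12}\), the relative motion in \(|q\rangle\) is therefore described by \(\exp[iqx_{12}+i\delta_{\rm LL}(q)\sgn x_{12}]\).
The phase shift is~\cite{Yang,CC}
\begin{align}
 \delta_{\rm LL}(q)=-\sum_nw_n\arctan\frac{2v}{n},
 \label{eq:deltaLL}
\end{align}
where \(n\) runs from \(\alpha_1-\alpha_2\) to \(\alpha_1+\alpha_2\) in steps of two, with \(w_n=1\) at both ends and \(w_n=2\) otherwise.
At low momentum, \(\delta_{\rm LL}\simeq-a_0q\) with
\begin{align}
 a_0=\frac{aS}{\alpha_r},\qquad S=\sum_n\frac{w_n}{n}.
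 \label{eq:S}
\end{align}

In the elastic approximation, \(H\) is projected onto the states \(|q\rangle\).
Measured from the two-cluster threshold, it has the kernel
\begin{align}
 H_{\rm el}(q',q)=\frac{q^2}{2\mu_r}\,2\pi\delta(q'-q)+V(q',q).
 \label{eq:Hel}
\end{align}
The threshold includes the three-body energies of the isolated clusters.
Once they are subtracted, the integral over \(x_{12}\) that defines \(V\) converges exponentially.
Hence \(V\) is continuous at \(q'=q\), and it is enough to compute it for \(q'\ne q\).

Suppose that Eq.~\eqref{eq:Hel}, regarded as a one-body problem in momentum space, has even and odd phase shifts \(\delta_\pm^{\rm el}\).
The asymptotic form of \(|q\rangle\) then shows that the physical phase shifts are
\begin{align}
 \delta_\pm=\delta_{\rm LL}+\delta^{\rm el}_\pm .
 \label{eq:add}
\end{align}
The scattering lengths are defined by \(q\tan\delta_+\to1/a_+\) and \(q\cot\delta_-\to-1/a_-\) as \(q\to0\).

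\subsection{Quasi-one-dimensional Bose gas}
In Appendix~\ref{app:ff}, we show that the form factor of a two-string state \(|\bm\lambda\rangle\) is
\begin{align}
 F={}&\frac{\mathcal N(q)}{R_{1,1}R_{1,\alpha_1}R_{2,1}R_{2,\alpha_2}}
 \Big[2\big(M_0^{(1)}M_1^{(2)}-M_0^{(2)}M_1^{(1)}\big)^2
 \notag\\
 &+W\big(M_0M_4-4M_1M_3+3M_2^2+M_0M_2-M_1^2\big)\Big].
 \label{eq:F}
\end{align}
Here, \(R_{j,\nu}\) is the residue of \(r\) at \(\lambda_{j,\nu}\), \(M_n^{(j)}\) is the contribution of string \(j\) to \(M_n\), and
\begin{align}
 W=\sum_{\nu,\nu'}R_{1,\nu}R_{2,\nu'}\,\varphi(\lambda_{1,\nu}-\lambda_{2,\nu'}).
 \label{eq:W}
\end{align}
With the normalization above, \(V=uF/[\alpha_1\alpha_2\sqrt{\mathcal N(q)\mathcal N(q')}]\).

For the transition \(q\to q'\), the two strings are shifted by
\begin{align}
 d_1=\frac{q'-q}{\alpha_1},\qquad d_2=-\frac{q'-q}{\alpha_2}.
\end{align}
Thus \(r=r_1r_2\) with \(r_j(z)=\prod_\nu[1-d_j/(z-\lambda_{j,\nu})]\).
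Equation~\eqref{eq:moments} gives \(M_0=0\) and
\begin{align}
 M_1={}&-\frac{q'^2-q^2}{2\alpha_r},
 \notag\\
 M_2={}&(\alpha_1^2-\alpha_2^2)\left[\frac{q'-q}{12}+\frac{q'^3-q^3}{3\alpha_1^2\alpha_2^2}\right],
 \notag\\
 M_3={}&\frac{M_1^2}2+\frac{q'^2-q^2}{8}\left(\alpha_1+\alpha_2-\frac1{\alpha_r}\right)
 \notag\\
 &-\frac{q'^4-q^4}{4}\left(\frac1{\alpha_1^3}+\frac1{\alpha_2^3}\right).
 \label{eq:M}
\end{align}

Equation~\eqref{eq:W} is not yet suitable at low momentum, where the two strings lie on top of each other and individual terms become singular.
We remove these singularities with the reflection formula of the gamma function, which gives
\begin{align}
 r_1(z)&=\chi(z)\,\tilde r_1(z),\qquad
 \tilde r_1(z)=\frac{G(z-k_1-d_1)}{G(z-k_1)},
 \notag\\
 G(z)&=\Gamma\Big(\frac{\alpha_1+1}2+iz\Big)\Gamma\Big(\frac{\alpha_1+1}2-iz\Big).
 \label{eq:gamma}
\end{align}
The factor \(\chi\) is a ratio of two sines and has period \(i\), while \(\tilde r_1\) is analytic for \(|\mathrm{Im}\,z|<(\alpha_1+1)/2\).
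By periodicity, \(\chi\) takes a common value \(\chi_0\) at all the points \(\lambda_{2,\nu}\) and \(\lambda_{2,\nu}\pm i\), and so does its derivative.
We set \(\tilde r=\tilde r_1r_2\) and assume for the moment that \(q\) and \(q'\) are generic.

To rewrite \(W\), consider \(p(z)=\sum_\nu R_{2,\nu}\varphi(z-\lambda_{2,\nu})\).
The product \(r(z)p(z)\) decays as \(z^{-2}\), so its residues sum to zero.
The residues on string 1 sum to \(W\), and all other poles lie at \(\lambda_{2,\nu}\) and \(\lambda_{2,\nu}\pm i\).
The double poles among them produce a term containing the derivative of \(\chi\).
This term is proportional to \(\sum_\nu R_{2,\nu}(R_{2,\nu+1}-R_{2,\nu-1})\) with \(R_{2,0}=R_{2,\alpha_2+1}=0\), and therefore vanishes.
We can thus replace \(\chi\) by \(\chi_0\) and obtain \(W=\chi_0^2\tilde W\) and \(M_0^{(2)}=\chi_0\tilde M\), where
\begin{align}
 \tilde W&=\oint_C\frac{dz}{2\pi i}\oint_{C'}\frac{dz'}{2\pi i}\,
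 \frac{2\,\tilde r(z)\tilde r(z')}{(z-z')^2+1},
 \notag\\
 \tilde M&=\oint_{C'}\frac{dz}{2\pi i}\,\tilde r(z).
 \label{eq:Wtilde}
\end{align}
The contour \(C'\) encircles string 2, and \(C\) encircles \(C'\) and its translates by \(\pm i\).
Both fit inside the strip of analyticity because \(\alpha_1>\alpha_2\).

The denominator in Eq.~\eqref{eq:F} equals \(\chi_0^2Y\), where
\begin{align}
 Y={}&\prod_{j=1,2}\Bigg[d_j^2\prod_{n=1}^{\alpha_j-1}\Big(1+\frac{d_j^2}{n^2}\Big)\Bigg]
 \notag\\
 &\times r_2(\lambda_{1,1})\,r_2(\lambda_{1,\alpha_1})\,
 \tilde r_1(\lambda_{2,1})\,\tilde r_1(\lambda_{2,\alpha_2}).
 \label{eq:Y}
\end{align}
Since \(M_0=0\), the first term in the square brackets of Eq.~\eqref{eq:F} is \(2(M_1M_0^{(2)})^2\).
The factor \(\chi_0^2\) therefore cancels, leaving
\begin{align}
 V(q',q)={}&\frac{u}{\alpha_1\alpha_2Y}\sqrt{\frac{\mathcal N(q)}{\mathcal N(q')}}
 \notag\\
 &\times\Big[\tilde W(3M_2^2-4M_1M_3-M_1^2)+2M_1^2\tilde M^2\Big].
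 \label{eq:V}
\end{align}
This expression is exact for all \(\alpha_1>\alpha_2\) and extends to all real momenta by continuity.
It is analytic at \(q'=q\), where \(Y\) has a fourth-order zero, because \(M_n\) and \(\tilde M\) vanish linearly and \(\tilde W\) vanishes quadratically.

As a first application, we evaluate \(V\) at threshold.
For \(v\ne0\) and \(q'\to q\), we have \(R_{j,\nu}\simeq-d_j\) and \(\chi_0\to1\).
Equation~\eqref{eq:W} then gives
\begin{align}
 \frac{\tilde W}{d_1d_2}\to\sum_{\nu,\nu'}\varphi(\lambda_{1,\nu}-\lambda_{2,\nu'})
 =2\frac{d\delta_{\rm LL}}{dv},
\end{align}
which tends to \(-4S\) as \(v\to0\).
In this limit, only the term \(3M_2^2\) contributes to Eq.~\eqref{eq:V}.
Using \(Y\simeq d_1^2d_2^2\) and \(d_1d_2=-(q'-q)^2/(\alpha_1\alpha_2)\), we find
\begin{align}
 V(0,0)=\frac{u}{6a}(\alpha_1^2-\alpha_2^2)^2S .
 \label{eq:V00}
\end{align}
The first-order scattering length \(a_+^{(1)}=-1/[\mu_rV(0,0)]\) is thus given by
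\begin{align}
 -\frac{mu\,a_+^{(1)}}{a}
 =\frac{6}{\alpha_1\alpha_2(\alpha_1+\alpha_2)(\alpha_1-\alpha_2)^2S},
 \label{eq:a1}
\end{align}
and it is positive for all unequal sizes.

For \((\alpha_1,\alpha_2)=(2,1)\), \((3,2)\), \((4,3)\), and \((50,20)\), Eq.~\eqref{eq:a1} equals \(3/4\), \(3/28\), \(15/464\), and \(1.12362\times10^{-7}\).
The corresponding numerical values in Ref.~\cite{TN} are \(0.74997\), \(0.10714\), \(0.0323268\), and \(1.12360\times10^{-7}\).
For \(\alpha_2=1\), it reduces to \(3/[\alpha_1^2(\alpha_1-1)]\).
This agrees with Ref.~\cite{Nishida} at \(N=3\) but, like the data of Ref.~\cite{TN}, differs from it at larger \(N\).

\subsection{Large clusters}
According to Eq.~\eqref{eq:a1}, \(a_+^{(1)}\) scales as \(a/(m|u|\alpha_1^5)\) at a fixed size ratio, while the clusters have a radius of order \(a/\alpha_1\).
The first-order result requires the former to be much longer than the latter.
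To go beyond it, we take \(\alpha_1\to\infty\) while fixing
\begin{align}
 t=\frac{\alpha_2}{\alpha_1}\in(0,1),\qquad g=-mu\,\alpha_1^4 .
 \label{eq:scaling}
\end{align}
We retain the momenta \(|q|,|q'|\le\Lambda\alpha_1/a\) and send \(\Lambda\to\infty\) after \(\alpha_1\to\infty\).
The quantities \(k_j\) and \(d_j\) then stay bounded.

In Eq.~\eqref{eq:Wtilde}, we put \(z=i\alpha_1y/2\) and choose the contours as fixed circles in the annulus \(t<|y|<1\).
They are at a distance of order \(\alpha_1\) from all singularities of \(\tilde r\).
Stirling's formula applies to \(\tilde r_1\), and \(\ln r_2\) becomes a Riemann sum, so that
\begin{align}
 \tilde r_1\to Z_1(y)^{id_1},\qquad r_2\to Z_2(y)^{id_2},
 \notag\\
 Z_1(y)=\frac{1+y}{1-y},\qquad Z_2(y)=\frac{y+t}{y-t},
 \label{eq:Z}
\end{align}
with errors of order \(1/\alpha_1\).
Consequently, \(\tilde W\to2I\), where
\begin{align}
 I=\oint\frac{dy}{2\pi i}\oint\frac{dy'}{2\pi i}\,
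 \frac{\prod_{j=1,2}[Z_j(y)Z_j(y')]^{id_j}}{(y-y')^2}
 \label{eq:I}
\end{align}
with \(t<|y'|<|y|<1\).

The second line of Eq.~\eqref{eq:Y} tends to one, because \(Z_2(1)Z_2(-1)=Z_1(t)Z_1(-t)=1\).
Euler's product formula then gives \(Y\to d_1d_2\sinh(\pi d_1)\sinh(\pi d_2)/\pi^2\).
The ratio of the norms also tends to one.
Finally, \(M_1\) and \(\tilde M\) are of order \(\alpha_1\), whereas \(M_2\) and \(M_3\) are of order \(\alpha_1^3\).
The term \(3M_2^2\simeq(\alpha_1^2-\alpha_2^2)^2(q'-q)^2/48\) thus exceeds the others by a factor of \(\alpha_1^2\).
Collecting these limits, we obtain
\begin{align}
 V(q',q)=-\frac{u(\alpha_1^2-\alpha_2^2)^2}{24}
 \frac{\pi^2I}{\sinh(\pi d_1)\sinh(\pi d_2)}+\mathcal O(u\alpha_1^3).
 \label{eq:Vlimit}
\end{align}
The same estimates hold for slightly complex momenta.
By the maximum principle, the error is therefore uniform also near \(q'=q\), and by Cauchy's formula the derivatives with respect to \(q/\alpha_1\) and \(q'/\alpha_1\) converge as well.

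The leading term of Eq.~\eqref{eq:Vlimit} depends only on \(q'-q\), so it represents a local potential in the coordinate \(X\) conjugate to \(q\).
In Appendix~\ref{app:ft}, we show that
\begin{align}
 -\frac{\pi^2I}{\sinh(\pi d_1)\sinh(\pi d_2)}
 =\int d\xi_1d\xi_2\,e^{-id_1\xi_1-id_2\xi_2}J,
 \label{eq:FT}
\end{align}
where, with \(\tau_j=\tanh(\xi_j/2)\),
\begin{align}
 J&=\frac{t(1-t^2)^2(1-\tau_1^2)(1-\tau_2^2)}{4D^{3/2}},
 \label{eq:J}\\
 D&=(1-t^2)^2-4t(\tau_1-t\tau_2)(\tau_2-t\tau_1).
 \label{eq:D}
\end{align}
The substitution \(\xi_1=\alpha_1(x+X)\) and \(\xi_2=\alpha_2x\) has Jacobian \(\alpha_1\alpha_2\) and turns the exponent into \(-i(q'-q)X\).
We thereby arrive at
\begin{align}
 H_{\rm el}&=-\frac1{2\mu_r}\frac{d^2}{dX^2}+U(X),
 \label{eq:Schr}\\
 U(X)&=\frac{u\alpha_1^2(1-t^2)^4}{3a}\int dx\,\frac{n_1(x+X)\,n_2(x)}{D^{3/2}}.
 \label{eq:U}
\end{align}
Here, \(n_j(x)=(\alpha_j^2/2a)\sech^2(\alpha_jx/a)\) is the density profile of a soliton of \(\alpha_j\) particles, and \(D\) is evaluated at \(\tau_1=\tanh[\alpha_1(x+X)/a]\) and \(\tau_2=\tanh(\alpha_2x/a)\).

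When lengths are measured in units of \(a/\alpha_1\) and energies in units of \(\alpha_1/(ma^2)\), Eq.~\eqref{eq:Schr} depends only on \(t\) and \(g\), with the potential proportional to \(g\).
In these units the kernel converges uniformly, together with its derivatives, on the retained interval of momenta.
The discrete levels and the solutions of the Lippmann-Schwinger equation therefore converge to those of Eq.~\eqref{eq:Schr}.
No expansion in \(g\) has been made.

The inequality \((\tau_1-t\tau_2)(\tau_2-t\tau_1)\le(1-t)^2(\tau_1+\tau_2)^2/4\) implies \(D\ge(1-t)^4\).
Hence \(U\) is negative for every \(X\) and decays exponentially, and it is also even.
Its integral is \(-1/(\mu_ra_+^{(1)})\), where now \(S=\ln[(1+t)/(1-t)]\).
Using \(\int n_1dx=\alpha_1\) and \(n_2\le\alpha_2^2/(2a)\), we also find
\begin{align}
 |U(X)|\le\frac{|u|\alpha_1^5}{6a^2}\frac{t^2(1+t)^4}{(1-t)^2}.
 \label{eq:depth}
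\end{align}
The potential \(U\) plays the role of the classical interaction between solitons studied in Ref.~\cite{Besley}, although the derivation above makes no use of the classical theory.

\subsection{Resonance spectrum}
Let \(E_n=-\kappa_n^2/(2\mu_r)\) with \(n=0,\dots,N_{\rm res}-1\) be the bound levels of Eq.~\eqref{eq:Schr}.
The \(n\)th level has parity \((-1)^n\).
Since the channel \((\alpha_1+1,\alpha_2-1)\) has a lower threshold, these levels represent resonances of the full system.
For \(g\to0\), there is exactly one level and \(\kappa_0a_+^{(1)}\to1\)~\cite{Simon}, which is the result of Ref.~\cite{TN}.

For general \(g\), we use two known inequalities.
If \(\mathcal V\ge0\) decays rapidly, the eigenvalues \(-\kappa_n^2\) of \(-d^2/dX^2-\mathcal V\) satisfy \(\frac14\int\mathcal V\le\sum_n\kappa_n\le\frac12\int\mathcal V\)~\cite{Schmincke,HLT}.
With \(\mathcal V=2\mu_r|U|\), they yield
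\begin{align}
 \frac1{2a_+^{(1)}}\le\sum_n\kappa_n\le\frac1{a_+^{(1)}} .
 \label{eq:sum}
\end{align}
The first-order scattering length thus fixes the sum of all binding momenta to within a factor of two, at any coupling.
This sum grows linearly with \(g\).
On the other hand, each \(\kappa_n\) is at most \(\sqrt{2\mu_r\max|U|}\), which grows only as \(\sqrt g\).
Combining Eqs.~\eqref{eq:a1}, \eqref{eq:depth}, and \eqref{eq:sum}, we obtain
\begin{align}
 N_{\rm res}\ge\frac{(1-t)^3}{4\sqrt{3t(1+t)}}\,\ln\!\left(\frac{1+t}{1-t}\right)\sqrt g .
 \label{eq:count}
\end{align}
A tower of resonances of alternating parity therefore develops for every size ratio.
The power of \(g\) is sharp, since Weyl's law gives \(N_{\rm res}\simeq\pi^{-1}\int dX\sqrt{2\mu_r|U|}\propto\sqrt g\) for \(g\to\infty\)~\cite{RS}.

We next turn to the scattering lengths.
Let \(\eta_\pm(X)\) be the even and odd zero-energy solutions of Eq.~\eqref{eq:Schr}, normalized as \(\eta_\pm\to X-b_\pm\) for \(X\to\infty\).
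Equation~\eqref{eq:add} gives
\begin{align}
 a_\pm=a_0+b_\pm .
 \label{eq:apm}
\end{align}
The Wronskian of \(\eta_\pm\) with \(\partial\eta_\pm/\partial g\) shows that
\begin{align}
 \frac{da_\pm}{dg}=-\frac{2\mu_r}{g}\int_0^\infty dX\,|U|\,\eta_\pm^2<0 .
\end{align}
Moreover, \(b_\pm\) has a pole whenever a level of the corresponding parity emerges from the threshold.
By Eq.~\eqref{eq:count}, there are infinitely many such poles in each channel.
Between two consecutive poles, \(a_\pm\) decreases from \(+\infty\) to \(-\infty\).
In particular, the positivity of \(a_+\) found at first order is lost before the second even resonance appears, even though \(U\) is purely attractive.

All these quantities become explicit for \(t\ll1\).
In this case \(D\to1\), and \(n_1\) acts as \(\alpha_1\delta(x)\) on the scale of \(n_2\).
Equation~\eqref{eq:U} reduces to the P\"oschl-Teller well
\begin{align}
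 U(X)=-\frac{\alpha_2\,s(s+1)}{2ma^2}\sech^2\frac{\alpha_2X}{a},\quad
 s(s+1)=\frac{gt}3 ,
\end{align}
with \(s>0\).
Its levels are~\cite{Landau}
\begin{align}
 E_n=-\frac{\alpha_2}{2ma^2}(s-n)^2,\qquad 0\le n<s .
 \label{eq:PT}
\end{align}
The zero-energy solutions are proportional to \(P_s(\tau)\pm P_s(-\tau)\), where \(P_s\) is the Legendre function and \(\tau=\tanh(\alpha_2X/a)\).
At large \(X\), we have \(P_s(\tau)\to1\) and
\begin{align}
 P_s(-\tau)\to\cos\pi s+\frac{2\sin\pi s}{\pi}
 \Big[\gamma_E+\psi(1+s)-\frac{\alpha_2X}{a}\Big],
\end{align}
with \(\gamma_E\) being Euler's constant and \(\psi\) the digamma function.
Since \(a_0\simeq2ta/\alpha_2\) is negligible, it follows that
\begin{align}
 a_\pm=\frac a{\alpha_2}\left[\gamma_E+\psi(1+s)+\frac\pi2\,\frac{\cos\pi s\pm1}{\sin\pi s}\right].
 \label{eq:aPT}
\end{align}
The first odd resonance appears at \(m|u|\alpha_1^3\alpha_2=6\), and the second even resonance at \(m|u|\alpha_1^3\alpha_2=18\).
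The first-order formula gives \(1/a_+^{(1)}=s(s+1)\alpha_2/a\), so it overestimates the lowest binding energy by the factor \((1+s)^2\).

Large values of \(g\) are compatible with one-dimensionality.
Removing one particle from the larger cluster costs \(\epsilon\simeq\alpha_1^2/(2ma^2)\), and Eq.~\eqref{eq:waveguide} can be written as \(g=4\ln(4/3)\,\alpha_1^2\,\epsilon/\omega_\perp\).
For example, \(\alpha_1=50\) and \(\epsilon=0.01\,\omega_\perp\) already correspond to \(g\approx29\).

We close with an assessment of the elastic approximation, which is a power-counting estimate and not a proof.
The discarded channels are reached by transferring or emitting particles, which changes the internal energy by an amount of order \(\alpha_1^2/(ma^2)\).
Their coupling to the elastic channel is at most of the order of the three-body energy of the clusters, \(|u|\alpha_1^5/a^2=g\alpha_1/(ma^2)\).
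At second order they thus contribute no more than about \(g^2/(ma^2)\), which is smaller than \(U\) by the factor \(g/\alpha_1\).
This contribution contains both level shifts and decay widths.
We therefore expect Eq.~\eqref{eq:Schr} to describe the full Hamiltonian for \(g\ll\alpha_1\), with resonances that are narrow compared with their spacing.
The logarithmic running of \(u\)~\cite{Nishida} is controlled by \(m|u|=g/\alpha_1^4\) and is negligible in this regime.

\section{Summary}
We have extended the theory of elastic two-cluster scattering in a quasi-one-dimensional Bose gas beyond first order in the three-body attraction.
The off-shell interaction between unequal clusters is given exactly by Eq.~\eqref{eq:V}, and its threshold value yields the first-order scattering length in the closed form of Eq.~\eqref{eq:a1}.
For large clusters, the interaction converges to the attractive local potential in Eq.~\eqref{eq:U}, which holds to all orders in \(g=-mu\alpha_1^4\).

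A single resonance with a positive scattering length is the weak-coupling limit of this potential.
As \(g\) increases, even and odd resonances appear alternately, their number grows as \(\sqrt g\), and both scattering lengths pass repeatedly through all real values.
The first-order scattering length keeps a meaning at any coupling through the bounds in Eq.~\eqref{eq:sum}.
For a small size ratio, the full solution is given by Eqs.~\eqref{eq:PT} and \eqref{eq:aPT}.

The decay widths lie outside the elastic approximation and have only been estimated here.
Since Eq.~\eqref{eq:F} holds for any final Bethe state, it provides a starting point for computing them.
Clusters of nearly equal size also remain to be studied, because the channels that differ by a particle transfer then approach each other in energy.

\appendix

\section{Derivation of Eq.~\eqref{eq:F}}
\label{app:ff}
We start from Pozsgay's formula for the form factor between two different Bethe eigenstates, Eqs.~(5.4) and (5.5) of Ref.~\cite{Pozsgay}.
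It is algebraic in the rapidities and the coupling, and for \(2mc=-1\) it reads
\begin{align}
 F={}&\pm36\sum_{B}\prod_{l\notin B}\Bigg[\prod_{b\in B}f(\lambda_l-\lambda_b)\prod_{j=1}^N(\lambda'_j-\lambda_l-i)\Bigg]
 \notag\\
 &\times\frac{\det\mathcal Z_B}{\Delta(\bm\lambda')\,\Delta(\{\lambda_l\}_{l\notin B})} .
 \label{eq:Pozsgay}
\end{align}
Here, \(B\) runs over the three-element subsets of \(\{1,\dots,N\}\), \(\Delta\) is the Vandermonde determinant, and the overall sign depends only on \(N\).
The \(j\)th row of \(\mathcal Z_B\) consists of \(1\), \(\lambda'_j\), \(\lambda_j'^{\,2}\), and the entries
\begin{align}
 \theta(\lambda'_j-\lambda_l)+\theta(\lambda_l-\lambda'_j)\frac{r(\lambda_l-i)}{r(\lambda_l+i)}
 \qquad(l\notin B),
 \label{eq:column}
\end{align}
with \(\theta(x)=1/x-1/(x-i)\).
The roles of bra and ket are interchanged relative to Ref.~\cite{Pozsgay}, which is immaterial because the result below is real.

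We first extract the Cauchy matrix \(\mathcal C_{jk}=1/(\lambda'_j-\lambda_k)\) from \(\mathcal Z_B\).
The condition \(r(\lambda'_j)=0\) implies
\begin{align}
 1=-\sum_k\mathcal C_{jk}R_k,\qquad
 \frac{r(z)}{\lambda'_j-z}=\sum_k\frac{\mathcal C_{jk}R_k}{z-\lambda_k}.
\end{align}
By the first identity, \(\lambda_j'^{\,n}\) equals \(-\sum_k\mathcal C_{jk}R_k\lambda_k^n\) up to lower powers of \(\lambda'_j\), which column operations remove.
By the second identity at \(z=\lambda_l\pm i\), the entry in Eq.~\eqref{eq:column} equals \(i\sum_k\mathcal C_{jk}\mathcal G_{kl}/r(\lambda_l+i)\), where
\begin{align}
 \mathcal G_{kl}=\delta_{kl}\sum_nR_n\varphi_{kn}-R_k\varphi_{kl}.
\end{align}
We insert \(\det\mathcal C=\pm\Delta(\bm\lambda')\Delta(\bm\lambda)/\prod_{j,k}(\lambda'_j-\lambda_k)\) and use \(\prod_j(\lambda'_j-\lambda_l-i)/r(\lambda_l+i)=\prod_j(\lambda_j-\lambda_l-i)\).
The prefactors then combine into
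\begin{align}
 F=\frac{\prod_{j\ne l}f(\lambda_j-\lambda_l)}{\prod_jR_j}\;36\sum_BA(\bm\lambda_B)\det\mathcal H_B .
 \label{eq:Fgen}
\end{align}
Here, \(\mathcal H_B\) is \(\mathcal G\) with the three columns in \(B\) replaced in order by \(R_k\), \(R_k\lambda_k\), and \(R_k\lambda_k^2\), and
\begin{align}
 A(x_1,x_2,x_3)=\prod_{j>l}\frac{x_j-x_l}{(x_j-x_l)^2+1}.
\end{align}
The choice of overall sign is confirmed at the end of this Appendix.

Next, we carry out the sum over \(B\) by adapting the factorization used for expectation values in Ref.~\cite{Pozsgay} (see also Ref.~\cite{Kormos}).
We add \(\varepsilon\delta_{kl}\) to \(\mathcal G_{kl}\), with \(\varepsilon\to0\) at the end, and introduce the symmetric matrix \(\mathcal K_{kl}=\mathcal G_{kl}/R_k\).
We also define
\begin{align}
 h_k^{(n)}=\sum_l(\mathcal K^{-1})_{kl}\lambda_l^n,\qquad
 \{n,n'\}=\sum_k\lambda_k^nh_k^{(n')},
\end{align}
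and the vectors \(\bm h_k=(h_k^{(0)},h_k^{(1)},h_k^{(2)})\) and \(\bm e_k=(1,\lambda_k,\lambda_k^2)\).
Cramer's rule turns Eq.~\eqref{eq:Fgen} into
\begin{align}
 F&=\prod_{j\ne l}f(\lambda_j-\lambda_l)\;\Xi\,\det\mathcal K,
 \label{eq:FXi}\\
 \Xi&=6\sum_{j,k,l}A(\lambda_j,\lambda_k,\lambda_l)\det(\bm h_j,\bm h_k,\bm h_l).
\end{align}
Bringing the terms to a common denominator shows that \(12A(x,y,z)\) is the signed sum of \((y-x)\varphi(x-y)\varphi(y-z)\) over the six permutations of \(x,y,z\).
In addition, the definition of \(\bm h\) implies that \(\sum_l\varphi_{kl}\bm h_l\) equals \(-\bm e_k\) plus a multiple of \(\bm h_k\).
Therefore,
\begin{align}
 \Xi&=3\sum_{j,k,l}(\lambda_k-\lambda_j)\varphi_{jk}\varphi_{kl}\det(\bm h_j,\bm h_k,\bm h_l)
 \notag\\
 &=-3\sum_{j,k}(\lambda_k-\lambda_j)\varphi_{jk}
 \big(\omega^{12}_{jk}-\lambda_k\omega^{02}_{jk}+\lambda_k^2\omega^{01}_{jk}\big),
\end{align}
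where \(\omega_{jk}^{nn'}=h_j^{(n)}h_k^{(n')}-h_j^{(n')}h_k^{(n)}\).

Because \(\omega_{jk}\) is antisymmetric in \(j\) and \(k\), the coefficients \((\lambda_k-\lambda_j)\lambda_k^n\) for \(n=0,1,2\) may be replaced by
\begin{align}
 2\lambda_k,\qquad \lambda_k^2,\qquad
 \frac{2\lambda_k^3-\lambda_k}3-\frac{2\lambda_k}{3\varphi_{jk}},
\end{align}
respectively.
The remaining sums follow from
\begin{align}
 \sum_{j,k}\varphi_{jk}\lambda_k^\ell\,\omega_{jk}^{nn'}&=\{\ell+n',n\}-\{\ell+n,n'\},
 \notag\\
 \sum_{j,k}\lambda_k\,\omega_{jk}^{01}&=\{0,0\}\{1,1\}-\{0,1\}^2,
\end{align}
and lead to
\begin{align}
 \Xi={}&\{0,4\}-4\{1,3\}+3\{2,2\}+\{0,2\}-\{1,1\}
 \notag\\
 &+2\big(\{0,0\}\{1,1\}-\{0,1\}^2\big).
 \label{eq:Xi}
\end{align}

Finally, we let the string deviations vanish.
The matrix \(R_k\mathcal K_{kl}R_l\) belongs to the quadratic form
\begin{align}
 \varepsilon\sum_kR_kx_k^2+\sum_{k<l}R_kR_l\varphi_{kl}(x_k-x_l)^2 .
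\end{align}
For neighboring rapidities in a string, \(\varphi_{kl}\) diverges, and the product of the \(f\)'s in Eq.~\eqref{eq:FXi} has a compensating zero.
As new variables, we take the differences between neighbors and one \(x_k\) from each string, which is a transformation of unit Jacobian.
Each difference contributes its divergent coefficient \(R_kR_l\varphi_{kl}\) to the determinant and drops out of the inverse.
What remains is
\begin{align}
 \mathcal L=\begin{pmatrix}W+\varepsilon M_0^{(1)}&-W\\-W&W+\varepsilon M_0^{(2)}\end{pmatrix},
\end{align}
in terms of which \(\{n,n'\}=\sum_{j,l}M_n^{(j)}(\mathcal L^{-1})_{jl}M_{n'}^{(l)}\).

Let \(\mathcal N\) be the finite limit of \(\prod_{j\ne l}f(\lambda_j-\lambda_l)\) multiplied by all the divergent \(\varphi_{kl}\).
The same reduction of Eq.~\eqref{eq:Gaudin}, with \(R_k=1\) and \(\varepsilon=L\), identifies it with \(\mathcal N(q)\) in Eq.~\eqref{eq:norm}.
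The residues in the interior of the strings cancel, so that
\begin{align}
 F=\frac{\mathcal N(q)\;\Xi\,\det\mathcal L}{R_{1,1}R_{1,\alpha_1}R_{2,1}R_{2,\alpha_2}} .
\end{align}
As \(\varepsilon\to0\), we have \(\{n,n'\}\det\mathcal L\to WM_nM_{n'}\).
The last parenthesis in Eq.~\eqref{eq:Xi}, multiplied by \(\det\mathcal L\), equals \((M_0^{(1)}M_1^{(2)}-M_0^{(2)}M_1^{(1)})^2\).
This proves Eq.~\eqref{eq:F}.

For a single string of \(N\) particles, the same steps with \(\bm\lambda'\to\bm\lambda\) give the three-body energy \(2uN(N^2-1)(N^2-4)/(15a^2)\).
This is the known value~\cite{Nishida}, and it confirms the sign in Eq.~\eqref{eq:Fgen} for every \(N\ge3\).

\section{Derivation of Eq.~\eqref{eq:FT}}
\label{app:ft}
Both \(Z_1\) and \(Z_2\) have positive real parts in the annulus \(t<|y|<1\).
Thus \(\zeta_j=\ln[Z_j(y)Z_j(y')]\) satisfies \(|\mathrm{Im}\,\zeta_j|<\pi\), and the function \(\Theta_j=\tanh[(\xi_j+\zeta_j)/2]-\tanh(\xi_j/2)\) has the Fourier transform
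\begin{align}
 \int d\xi_j\,e^{-id_j\xi_j}\Theta_j=\frac{2\pi\,(e^{id_j\zeta_j}-1)}{i\sinh(\pi d_j)} .
\end{align}
In Eq.~\eqref{eq:I}, each factor \(e^{id_j\zeta_j}\) may be replaced by \(e^{id_j\zeta_j}-1\).
Indeed, a term that depends only on \(\zeta_1\) is analytic inside the \(y'\) contour, and a term that depends only on \(\zeta_2\) is analytic outside the \(y\) contour and decays as \(y^{-2}\).
Equation~\eqref{eq:FT} therefore holds with
\begin{align}
 J=\frac14\oint\frac{dy}{2\pi i}\oint\frac{dy'}{2\pi i}\,\frac{\Theta_1\Theta_2}{(y-y')^2}.
 \label{eq:Jint}
\end{align}

The addition formula for the hyperbolic tangent gives
\begin{align}
 \Theta_1&=\frac{(1-\tau_1^2)(y+y')}{1+yy'+\tau_1(y+y')},
 \notag\\
 \Theta_2&=\frac{t(1-\tau_2^2)(y+y')}{t^2+yy'+t\tau_2(y+y')}.
 \label{eq:Theta}
\end{align}
As a function of \(y'\), \(\Theta_1\) has its pole at \(|y'|>1\), while \(\Theta_2\) has its pole at \(y_*=-t(t+\tau_2y)/(y+t\tau_2)\) with \(|y_*|<t\).
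Only the latter is enclosed, so that
\begin{align}
 J=\frac t4(1-\tau_1^2)(1-\tau_2^2)\oint\frac{dy}{2\pi i}
 \left(\frac{y+y_*}{y-y_*}\right)^2\frac1{Q(y)},
 \label{eq:outer}
\end{align}
where
\begin{align}
 Q(y)=(\tau_1-t\tau_2)y^2+(1-t^2)y+t(\tau_2-t\tau_1).
\end{align}
The discriminant of \(Q\) is \(D\) in Eq.~\eqref{eq:D}.
We may assume \(\tau_1\ne t\tau_2\), since the remaining case follows by continuity.

The values \(Q(\pm t)=t(1-t^2)(\tau_2\pm1)\) and \(Q(\pm1)=(1-t^2)(\tau_1\pm1)\) locate the zeros of \(Q\).
One zero \(y_-\) lies in \((-t,t)\) and has \(Q'(y_-)=\sqrt D\).
The other zero \(y_+\) satisfies \(|y_+|>1\) and has \(Q'(y_+)=-\sqrt D\).
At \(y=y_+\), both denominators in Eq.~\eqref{eq:Theta} vanish for \(y'=y_*\).
Because they are symmetric in \(y\) and \(y'\), this \(y_*\) is also a zero of \(Q\) and hence equals \(y_-\).

The poles of Eq.~\eqref{eq:outer} at \(y=y_*\) lie on \(|y|=t\), and the integrand decays as \(y^{-2}\).
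The only pole outside the contour is thus \(y_+\), and the integral equals
\begin{align}
 -\left(\frac{y_++y_-}{y_+-y_-}\right)^2\frac1{Q'(y_+)}=\frac{(1-t^2)^2}{D^{3/2}} .
\end{align}
Inserting this value into Eq.~\eqref{eq:outer} gives Eq.~\eqref{eq:J}.

\begin{thebibliography}{99}
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, \textit{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, Cambridge, 1993).
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).
\bibitem{CC} P. Calabrese and J.-S. Caux, J. Stat. Mech. (2007) P08032.
\bibitem{Yang} C. N. Yang, Phys. Rev. \textbf{168}, 1920 (1968).
\bibitem{Muryshev} A. Muryshev, G. V. Shlyapnikov, W. Ertmer, K. Sengstock, and M. Lewenstein, Phys. Rev. Lett. \textbf{89}, 110401 (2002).
\bibitem{Mazets} I. E. Mazets, T. Schumm, and J. Schmiedmayer, Phys. Rev. Lett. \textbf{100}, 210403 (2008).
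\bibitem{Tan} S. Tan, M. Pustilnik, and L. I. Glazman, Phys. Rev. Lett. \textbf{105}, 090404 (2010).
\bibitem{Nishida} Y. Nishida, Phys. Rev. A \textbf{97}, 061603(R) (2018).
\bibitem{Guijarro} G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, and D. S. Petrov, Phys. Rev. A \textbf{97}, 061605(R) (2018).
\bibitem{TN} T. Tanaka and Y. Nishida, Resonant two-cluster scattering in a quasi-one-dimensional Bose gas, arXiv:2603.28250 (2026).
\bibitem{Wadati} M. Wadati and M. Sakagami, J. Phys. Soc. Jpn. \textbf{53}, 1933 (1984).
\bibitem{Lai} Y. Lai and H. A. Haus, Phys. Rev. A \textbf{40}, 854 (1989).
\bibitem{Besley} J. A. Besley, P. D. Miller, and N. N. Akhmediev, Phys. Rev. E \textbf{61}, 7121 (2000).
\bibitem{Yanay} H. Yanay, L. Khaykovich, and B. A. Malomed, Chaos \textbf{19}, 033145 (2009).
\bibitem{Yurovsky} V. A. Yurovsky, B. A. Malomed, R. G. Hulet, and M. Olshanii, Phys. Rev. Lett. \textbf{119}, 220401 (2017).
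\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).
\bibitem{Schmincke} U.-W. Schmincke, Proc. R. Soc. Edinburgh A \textbf{80}, 67 (1978).
\bibitem{HLT} D. Hundertmark, E. H. Lieb, and L. E. Thomas, Adv. Theor. Math. Phys. \textbf{2}, 719 (1998).
\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, New York, 1978).
\bibitem{Landau} L. D. Landau and E. M. Lifshitz, \textit{Quantum Mechanics: Non-Relativistic Theory}, 3rd ed. (Pergamon, Oxford, 1977), Sec.~23.
\bibitem{Pozsgay} B. Pozsgay, J. Stat. Mech. (2011) P11017; equation numbers refer to arXiv:1108.6224.
\bibitem{Kormos} M. Kormos, Y.-Z. Chou, and A. Imambekov, Phys. Rev. Lett. \textbf{107}, 230405 (2011).
\end{thebibliography}

\end{document}
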